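# Diffractive Bouncing Ball Orbits and the Limit of GOE Statistics in the Electromagnetic Three-Dimensional Sinai Billiard

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a trace formula for the Maxwell spectrum of the desymmetrized three-dimensional (3D) Sinai billiard with remainder $O(k^\varepsilon)$ for every $\varepsilon>0$, where $k$ is the wave number. It contains every contribution that exceeds that of an isolated orbit by a power of $k$. Besides the bouncing ball term of order $k$, these are three explicit diffractive terms of orders $k^{1/2}$, $k^{1/3}$ and $k^{1/6}$. It follows that extracting the bouncing ball orbits, even all of them and with fitted areas, cannot restore GOE statistics up to the saturation scale at high frequency.

---

The levels of a time-reversal invariant chaotic billiard are expected to follow the Gaussian Orthogonal Ensemble (GOE) [1]. Families of bouncing ball orbits (bbos) disturb this behaviour at long range, and it is customary to subtract them before making the comparison [2]. The 3D Sinai billiard has infinitely many such families [3]. Alt *et al.* [4] measured 1881 electromagnetic modes of this billiard and removed the two-parameter families, the 3D bbos, using their geometrical areas [5]. The statistics $\Sigma^2$ and $\Delta_3$ then agreed with the GOE up to the saturation scale $L_{max}$. A remaining mismatch in the length spectrum was ascribed to tangential and lower-dimensional families.

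To our knowledge, the tangential corrections have been calculated only for planar scalar problems. Primack *et al.* [6] treated the first two traversals of a tangent orbit in the planar Sinai billiard. Bogomolny, Pavloff and Schmit [7] treated all repetitions of a family bounded by a corner of a polygon, in the Kirchhoff approximation. The detailed study of the scalar 3D Sinai billiard [3] left diffraction aside. The electromagnetic trace formula [8], tested in [9], describes isolated orbits away from tangency.

Here we determine these corrections for the full Maxwell problem, for every family and every repetition, with a bound on everything omitted. We then deduce their effect on the spectral statistics.

Take a cube of side 1 and a sphere of radius $0<R<1/2$. The cavity $0<x_1<x_2<x_3<1/2$, $|x|>R$, has perfectly conducting walls and wave numbers $k_j>0$. For $n\in\mathbb Z^3\setminus\{0\}$, write $\ell=|n|$ and let $r$ be the greatest common divisor of its components. Project the spheres centred on $\mathbb Z^3$ along $n$ to obtain a periodic array of discs. Let $\sigma_n$ be the uncovered fraction of the plane, and $P_n$ the length of its boundary per unit area. We assume that no two discs are tangent:

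$$2R|n|\ne|n\times n'|\qquad(n,n'\in\mathbb Z^3,\ n\neq0).\tag{1}$$

This excludes countably many radii. The lengths quoted in [4] correspond to $R\approx1/4$. The value $1/4$ satisfies (1), because $|n|^2$ is not divisible by 4 for primitive $n$.

Let $\varphi(q)=(2\pi)^{-1}\int\hat\varphi(t)e^{iqt}dt$, with $\hat\varphi$ smooth and compactly supported in $(0,T)$. Our main result is that, for every $\varepsilon>0$ and $k\to\infty$,

$$\sum_j\varphi(k-k_j)=\frac{k}{96\pi^2 i}\sum_{n\ne0}\frac{\hat\varphi(\ell)\,e^{ik\ell}}{\ell}\,\big[\sigma_n-P_nd_n(k)\big]+O(k^\varepsilon),\tag{2}$$

where

$$d_n(k)=Z_{1/2}(r)\sqrt{\frac{i\ell}{8\pi k}}+\mu\Lambda+\frac{v\Lambda^2}{2}\,r^2Z_{3/2}(r)\sqrt{\frac{k}{2\pi i\ell}}.\tag{3}$$

Here $Z_\alpha(r)=\sum_{q=1}^{r-1}[q(r-q)]^{-\alpha}$, $\Lambda=(R/2k^2)^{1/3}$ and $\sqrt i=e^{i\pi/4}$. The constants $\mu$ and $v$ are the averages over the two polarizations $\tau=\mathrm{TE},\mathrm{TM}$ of $\mu_\tau$ and $v_\tau$, defined by

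$$\mu_\tau=\int(\theta-F_\tau)\,dy,\qquad \mu_\tau^2+v_\tau=2\int y\,(\theta-F_\tau)\,dy,$$

$$F_{TE}=-\frac{\mathrm{Ai}+i\mathrm{Bi}}{\mathrm{Ai}-i\mathrm{Bi}},\qquad F_{TM}=-\frac{\mathrm{Ai}'+i\mathrm{Bi}'}{\mathrm{Ai}'-i\mathrm{Bi}'}.\tag{4}$$

The function $\theta(y)$ is the unit step, and the integrals are Abel summed at $-\infty$. The first moments are known from scattering by one sphere [10]: $\mu_{TE}=1.255\,e^{i\pi/3}$ and $\mu_{TM}=-1.089\,e^{i\pi/3}$.

The term $\sigma_n$ is the one used in [4,5]. The first term of (3) has the knife-edge coefficient of [7], where sums like $Z_{3/2}$ also occur. The second is the electromagnetic counterpart of the penumbra term of [6]. The one-parameter families and all isolated orbits, grazing ones included, lie in the remainder of (2).

In the derivation, "negligible" means $O(k^{-\infty})$, and $C$ denotes constants. Those in exponents are independent of $\varepsilon$, so it suffices to obtain a remainder $O(k^{C\varepsilon})$ for small $\varepsilon$.

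We first reduce the problem to scattering by one sphere, as Berry did in the plane [11]. Reflection in the plane walls turns a mode into a periodic field with $gE(g^{-1}x)=\det g\,E(x)$ for the 48 elements $g$ of the cubic group. In this symmetry class, let $Q(k)$ map a current on the sphere to the tangential field that it produces there in the otherwise empty torus. For $\mathrm{Im}\,k>0$ we have $Q=\sum_nQ_n$. The kernel of $Q_n$ is the free Green function

$$\mathcal G(x)=(1+k^{-2}\nabla\nabla)\,\frac{e^{ik|x|}}{4\pi|x|},$$

displaced by $n$. Put $\psi_l=xj_l(x)$ and $\xi_l=xh_l^{(1)}(x)$ at $x=kR$. On vector spherical harmonics, $Q_0$ has the eigenvalues $(i/k)\psi_l\xi_l$ (TE) and $(i/k)\psi_l'\xi_l'$ (TM). Since $Q-Q_0$ is smoothing, the determinant $D=\det(Q_0^{-1}Q)$ exists. It has no zeros or poles for $\mathrm{Im}\,k>0$.

At a given $k>0$, let $m_\Omega$, $m_0$ and $m_B$ be the multiplicities for the cavity, the empty tetrahedron and the interior of the sphere. Let $m_c$ count the modes of the empty tetrahedron whose tangential field vanishes on the sphere. The operator $Q$ is a compressed resolvent, so it has at most a simple pole, with residue of rank $m_0-m_c$. Its inverse solves the boundary value problems on both sides of the sphere and returns the jump of the tangential magnetic field. It therefore has at most a simple pole, of rank $m_\Omega+m_B-m_c$. Finally, $Q_0$ vanishes to total order $m_B$.

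Logarithmic residues add [12], so $D$ has order $m_\Omega-m_0$. For real $k$, $Q$ is self-adjoint. Hence $D/\bar D=\det S$, where the scattering matrix $S$ of one sphere has eigenvalues $S_{TE}=-\bar\xi_l/\xi_l$ and $S_{TM}=-\bar\xi_l'/\xi_l'$. The level density thus obeys a formula of Lloyd's type [13],

$$\rho=\rho_0+\frac1{2\pi i}(\ln\det S)'-\frac1\pi\,\mathrm{Im}\,(\ln D)'(k+i0).\tag{5}$$

The density $\rho_0$ of the empty tetrahedron equals $\frac1{48}\sum_g\det g\sum_q\mathrm{tr}(g|_{q^\perp})\,\delta(k-|q|)$, summed over the nonzero $q\in2\pi\mathbb Z^3$ with $gq=q$. Mirrors have zero trace, and rotations give $O(1)$ after smoothing. Poisson summation for $g=1$ gives (2) with the square bracket replaced by 1.

For $S$ we use the Debye and uniform Airy expansions of the Hankel functions [14]. With $\nu=l+\frac12$ treated as a real variable and $y=(2/x)^{1/3}(\nu-x)$, they give the following.

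1. For $y\ge k^\varepsilon$, $S_\tau-1$ is negligible and decreases rapidly in $\nu$.
2. For $|y|\le2k^\varepsilon$, $S_\tau=F_\tau(y)+O(k^{-2/3+C\varepsilon})$, and each $\nu$-derivative gains a factor $k^{-1/3+C\varepsilon}$.
3. For $y\le-k^\varepsilon$ and $\nu\ge x/4$, $S_\tau$ is $\exp[2i\int\arccos(\nu/x)\,d\nu]$ times an amplitude whose $j$th derivative is $O((x-\nu)^{-j})$.

The same expansions show that each further $k$-derivative of $(\ln\det S)'$ gains a factor $k^{-1/3}$. As $\hat\varphi$ vanishes near 0, the second term of (5) is negligible after smoothing.

For the last term, self-adjointness bounds $Q^{-1}$, $Q_0^{-1}$ and hence $(\ln D)'$ by powers of $|k|$ and $1/\mathrm{Im}\,k$. We may therefore shift the contour of the convolution with $\varphi$. The part containing $\overline{\ln D}$ moves into the lower half-plane, where $\varphi$ decays, and is negligible.

The part containing $\ln D$ moves to height $M\ln k$, where $\varphi$ grows by at most $k^{MT}$. There the trace norm of $Q_0^{-1}Q_n$ is at most $k^{C-M(|n|-2R)}$, so $\ln D$ can be expanded in traces of products of these operators. Since $M$ is arbitrary, the products with $\sum(|n_j|-2R)>2T+1$ are together negligible. We move the finitely many others back to the real axis.

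For the separation vectors $x$ between points of two given spheres, stationary phase gives

$$\mathcal G(x)=\frac{ik}{8\pi^2}\int_{S^2}\chi(\omega)\,(1-\omega\omega^T)\,e^{ik\omega\cdot x}d\omega+O(k^{-\infty}).$$

Here $\chi$ is smooth, equals 1 near the directions of these vectors, and vanishes near the opposite directions. The zeros of $\psi_l$ and $\psi_l'$ do not amplify the error, because they cancel when $Q_0^{-1}$ acts on a field that is regular inside the sphere.

Expanding the plane waves in vector harmonics turns $-Q_0^{-1}$ into $-2\psi_l/\xi_l$ and $-2\psi_l'/\xi_l'$. This is the operator $A=S-1$ on tangent fields on $S^2$. The last term of (5) thus contributes

$$\frac1{2\pi i}\sum_g\frac{\det g}{48}\sum_{m\ge1}\frac1m\sum_{n_1,\dots,n_m}\varphi'*W,\qquad W=\mathrm{Tr}\,\big[U_gE_{n_m}A\cdots E_{n_1}A\big],\tag{6}$$

where $E_n$ multiplies by $\chi_n(\omega)e^{ikn\cdot\omega}$ and $U_g$ is the action of $g$.

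In the second step we locate the rays that contribute to $W$. A point of the phase space $T^*S^2$ is an oriented line, with direction $\omega$ and impact vector $b$. We use Gaussian wave packets of width $k^{-1/2}$ centred on these lines, and put $\eta=k^{-1/2+\varepsilon}$. With a partition of unity they resolve the identity. A semiclassical Fourier integral operator has negligible matrix elements between packets farther than $O(\eta)$ from its canonical graph [15]. This applies to $U_g$, and to $E_n$, which shifts the origin by $n$.

The matrix elements of $A$ are bounded. We claim that they are negligible unless the two lines are within $O(\eta)$ of a pair of one of the following kinds. In each, the second line is the first rotated about the axis $b\times\omega$ by an angle $s$.

- (a) Passage: $s=0$ and $|b|\le R$.
- (b) Specular reflection: $|b|=R\cos(s/2)$.
- (c) Edge diffraction: $|b|=R$ and $|s|\le k^{-1/5}$.

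Let $J$ be the operator with eigenvalues $\nu$. For $|b|\ge R/2$, a packet is concentrated on $|J-k|b||\le k\eta$. It therefore sees only the functions $f_\tau(\nu)$ obtained by cutting $S_\tau-1$ off smoothly to a window of this size. Write $f_\tau(J)=\int\hat f_\tau(s)e^{isJ}ds$. The operator $e^{isJ}$ performs the rotation by $s$, and the projectors on TE and TM are pseudodifferential.

If the window lies more than $k\eta$ below $x$, integration by parts with property 3 makes $\hat f_\tau(s)$ negligible except in two cases. Either $|s|=O(\eta)$, or $s=2\arccos(\nu/x)$ for some $\nu$ within $O(k\eta)$ of the window. These are (a) and (b). Otherwise, properties 1–3 give $\partial_\nu^jf_\tau=O(\eta^{j/2})$. Then $A$ is negligible on the packet unless $|b|=R+O(\eta)$, and in that case we obtain (c).

For $|b|<R/2$, note that $u(t)=i^{l+1}\xi_l(kt)$ solves

$$u''+k^2(1-\lambda/t^2)u=0,\qquad\lambda=l(l+1)/k^2,$$

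with $u\sim e^{ikt}$ at infinity. There is no turning point for $t\ge R$. The WKB expansion is therefore smooth in $\lambda$ down to $\lambda=0$, where $u=e^{ikt}$ exactly. This gives

$$S=\mathcal I\,e^{-2ik\Phi((d^*d+dd^*)/k^2)}\,q_{TE}(d^*d/k^2)\,q_{TM}(dd^*/k^2).$$

Here $\mathcal If(\omega)=f(-\omega)$, $d$ is the exterior derivative on $S^2$, $\Phi$ is smooth, and the $q_\tau$ are smooth symbols with $q_\tau(0)=1$. We used that $d^*d$ annihilates TM fields and $dd^*$ annihilates TE fields. Thus $S$ is a Fourier integral operator here, with graph (b), and the claim is proved.

Insert the resolution of the identity between all factors of $W$. Up to negligible terms, we get an integral over closed chains of lines, with a bounded integrand and a weight $k^2$ per line. An unfolded chain visits the spheres $c_1=0$, $c_{j+1}=c_j+n_j$, and closes up to the isometry $x\mapsto n+g^{-1}x$, where $n=\sum n_j$. As $k\to\infty$, the chains accumulate only at closed rays that are reflected or continue straight at each sphere. The flight lengths $t_j$ are positive by the choice of $\chi$. By compactness it suffices to study a small neighbourhood of one such ray.

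Let $u_j$ and $w_j$ be the transverse deviations in position and direction, and let $\zeta$ be the larger of $\eta$ and their maximal size. Up to errors $O(\eta+\zeta^2)$, they change as follows.

- A flight adds $tw$ to $u$.
- A reflection adds $\Gamma u$ to $w$, with $\Gamma$ positive definite.
- A passage through the interior changes nothing.
- A tangent passage adds $s\hat b$ to $w$, where $\hat b$ is the normal to the sphere and $s=O(\zeta)$. By (a)–(c), either $s=0$ or $\hat b\cdot u=O(\eta+\zeta^2)$.

The product $u\cdot w$, whose growth is the classical mechanism of dispersion [16], must return to its initial value. Therefore

$$\sum_jt_j|w_j|^2+\sum_{\rm reflections}u_j\cdot\Gamma_ju_j\le C\zeta(\eta+\zeta^2).\tag{7}$$

If the ray has a reflection, (7) bounds all $w_j$ and one $u_j$, and hence all $u_j$. So $\zeta^2\le C\zeta(\eta+\zeta^2)$, which gives $\zeta=O(\eta)$. If the ray is straight, $g$ fixes its direction $e$, and $(1-g)u_1=O(w+\eta+\zeta^2)$ with $w=\max|w_j|$. When $g$ is a nontrivial rotation, this again gives $\zeta=O(\eta)$. In both cases each line is confined to a volume $O(\eta^4)$, and the contribution to $W$ is $O(k^{C\varepsilon})$.

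There remain straight rays for which $g$ is the identity or a mirror. By (1), distinct projected circles meet transversally. They also meet the mirror line transversally, since otherwise a disc would be tangent to its image.

A deflection occurs only within $O(w+\eta)$ of the corresponding circle. Hence there is a point within $O(w+\eta)$ of $u_1$ that lies on all deflecting circles, and on the mirror line if there is one. Take the parallel to $e$ through this point as the reference ray. Then $\zeta=O(w+\eta)$, and (7) gives $w=O(\eta)$. Only directions within $O(\eta)$ of $e$ contribute.

In the third step we replace each sphere by a flat screen. Use the coordinate $p=\omega_\perp$ and a polarization frame parallel transported from $e$. Put $B=(i/k)\partial_p$ and $\eta'=k^\varepsilon\eta$. By the second step, we may insert a smooth cutoff $X$ to $|p|\lesssim\eta'$ on both sides of each $A$, with an error $O(k^{C\varepsilon})$.

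Let $U$ take the values $-\Lambda,0,\Lambda$ with complex weights of sum 1. Choose the weights so that $U$ has mean $\mu_\tau\Lambda$ and variance $v_\tau\Lambda^2$, and denote the weighted sum by $\langle\cdot\rangle_\tau$. Define the matrix

$$a(b)=-\sum_\tau\pi_\tau(b)\,\big\langle\theta(R+U-|b|)\big\rangle_\tau ,$$

where $\pi_{TM}$ projects along $b$ and $\pi_{TE}$ perpendicular to it. We claim that, in trace norm,

$$\|X(A-a(B))X\|_1=O(k^{C\varepsilon}).\tag{8}$$

By the resolution of the identity, an operator concentrated on a phase space volume $\mathcal V$ has trace norm at most $Ck^2\mathcal V$ times its norm, up to negligible terms. Split $A$ smoothly in $J/k$ into a central piece, dyadic pieces at depths $h\gtrsim\eta'$ below $R$, and an edge piece of width $\eta'$. Outside the edge piece, $S$ deflects by much more than $\eta'$ and is removed by the cutoffs. There $A$ acts as $-1$.

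The central piece is a smooth function of $J^2/k^2$. Replacing $J$ by $k|B|$ costs $O(\eta'^2)$ in norm, on a volume $O(\eta'^2)$. Away from $b=0$ we have $J-k|B|=O(k\eta'^2)$ on the relevant states. Duhamel's formula then gives

$$e^{isJ}-e^{isk|B|}=O(|s|k\eta'^2)$$

on these states, up to a factor $k^{C\varepsilon}$, for $|s|\le k^\varepsilon\eta'$. A dyadic piece involves $|s|\sim1/(kh)$, so it costs $\eta'^2/h$ in norm on a volume $\eta'^2h$. Each of these $O(\ln k)$ pieces thus contributes $O(k^{C\varepsilon})$ to (8).

In the edge piece, the cutoffs remove all Fourier components with $|s|>k^\varepsilon\eta'$. The region $y<-k^\varepsilon$ of $S_\tau$ does not contribute to the others, because its local frequency exceeds $k^{-1/3}$. Property 2 and Taylor expansion in $s$ show that the transform of $S_\tau-\theta(\nu-x)$ is fixed by the two moments (4), with error $O(k^{C\varepsilon}(k^{-1/3}+ks^2))$. The profile $a$ has the same two moments.

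After integration over $s$, the norm error is $O(k^{-1/2+C\varepsilon})$. Replacing $J$ by $k|B|$, and the polarization projectors by $\pi_\tau(B)$, costs the same. The volume is $O(\eta'^3)$, which completes the proof of (8).

We may also replace $n_j\cdot\omega$ by $n_{j\perp}\cdot p+t_j(1-p^2/2)$, where $t_j=n_j\cdot e$. This costs $O(k\eta'^4)$ in norm, while $\|Xa(B)X\|_1=O(k^2\eta'^2)$. The screens are now joined by Fresnel kernels $(k/2\pi it_j)\,e^{ik|b-b'|^2/2t_j}$, smoothly cut off at $|b-b'|\sim\eta'$.

If $g$ is a mirror, the resulting integral is confined to a strip of width $O(\eta')$ about the mirror line. Except within $O(\eta')$ of the finitely many crossings with the circles, every $a$ is a multiple of the unit matrix. The polarization trace is then $\mathrm{tr}(g|_{e^\perp})=0$, which is the cancellation for odd numbers of reflections known from [8]. The crossings contribute $O(k^m\eta'^{2m})=O(k^{C\varepsilon})$. So the one-parameter families belong to the remainder.

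In the fourth step we evaluate the terms with $g=1$, for which $e=n/\ell$. Writing $c_j$ also for the projected centres, we have

$$W=\frac{ke^{ik\ell}}{2\pi i\ell}\;\mathbb E\int d^2b\;\mathrm{tr}\prod_ja(b+Y_j-c_j)+O(k^{C\varepsilon}).\tag{9}$$

Here $\mathbb E$ is the normalized Fresnel integral over closed walks $Y_1=Y_{m+1}=0$, with steps of variance $it_j/k$ per component. Owing to the cutoffs, it has total variation $O(k^{C\varepsilon})$ and is confined to $|Y_j|=O(\eta')$.

For fixed $Y$, the inner integral is a weighted sum of areas of intersections of slightly displaced discs. Let $\mathcal D$ be the intersection of the undisplaced ones. Near an arc of $\partial\mathcal D$, all the $\pi_\tau$ that matter agree up to $O(\eta')$. The corners contribute $O(\eta'^2)$ by transversality. The inner integral therefore equals

$$(-1)^m\sum_\tau\Big[|\mathcal D|+\oint_{\partial\mathcal D}\big\langle\min_j\,(U_j-\hat b\cdot Y_j)\big\rangle_\tau\,dl\Big]+O(\eta'^2).\tag{10}$$

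The $U_j$ are independent copies of $U$, and the minimum runs over the spheres that project onto the circle carrying the arc. The error changes $W$ by $O(k^{C\varepsilon})$.

After a shift of $Y$, the minimum is a constant plus a homogeneous function. The phase of $\mathbb E$ is a positive definite quadratic form, and the cutoff lies a power of $k$ beyond the scale $k^{-1/2}$. Radial integration by parts therefore removes the cutoff with negligible error. What remains is an ordinary Gaussian expectation, continued analytically to imaginary variance. We may thus use identities for real random walks.

The contributing sequences $c_j$ are the sets of $m$ spheres modulo $n$ whose discs have a common point, with one sphere marked as the origin. The factor $1/m$ in (6) removes the marking. Spheres modulo $n$ have density $\ell$ in projection, so the sum becomes $1/\ell$ times a sum over all such sets per unit area.

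By inclusion and exclusion, the areas in (10) add up to $\sigma_n-1$. An arc lying inside a further disc cancels between the sets with and without that disc. Over each remaining arc lie $r$ equally spaced spheres, and $\sum_{I\ne\emptyset}(-1)^{|I|}\min_I=-\max$. Hence

$$\sum\frac Wm=\frac{ke^{ik\ell}}{2\pi i\ell^2}\sum_\tau\Big[\sigma_n-1-P_n\big\langle G(U_0,\dots,U_{r-1})\big\rangle_\tau\Big]+O(k^{C\varepsilon}).\tag{11}$$

Here $G(u)=\mathbb E\max_j(u_j+y_j)$, and $y_j$ is a one-dimensional Gaussian walk conditioned to close after $r$ steps of variance $i\ell/(rk)$. The variance of $y_q$ is $V_q=i\ell q(r-q)/(r^2k)$.

Kac's identity for exchangeable increments [17] states that $\mathbb E\max_jy_j=\sum_q\mathbb E\max(y_q,0)/q$. It gives

$$G(0)=\sum_{q=1}^{r-1}\frac1q\sqrt{\frac{V_q}{2\pi}}=Z_{1/2}(r)\sqrt{\frac{i\ell}{8\pi k}}.$$

A common shift of all $u_j$ shifts $G$ by the same amount. So $\sum_j\partial_jG=1$ and $\partial_j^2G=-\sum_{i\ne j}\partial_i\partial_jG$.

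For $|i-j|=q$, the quantity $-\partial_i\partial_jG(0)$ is the density of $y_i-y_j$ at zero times the conditional probability that all other points lie lower. A closed Gaussian walk of $q$ steps stays below its starting point with probability $1/q$ [17], so this probability is $1/[q(r-q)]$. Therefore

$$\sum_j\partial_j^2G(0)=r\sum_{q=1}^{r-1}\frac{(2\pi V_q)^{-1/2}}{q(r-q)}=r^2Z_{3/2}(r)\sqrt{\frac k{2\pi i\ell}}.$$

The function $G$ is smooth on the scale $k^{-1/2}$, with third derivatives $O(k)$. Since $\Lambda^3=O(k^{-2})$, Taylor's formula gives

$$\langle G\rangle_\tau=G(0)+\mu_\tau\Lambda+\tfrac12v_\tau\Lambda^2\sum_j\partial_j^2G(0)+O(k^{-1}).$$

The average over $\tau$ is (3). In (6), convolution with $\varphi'$ multiplies (11) by $i\ell\hat\varphi(\ell)$, up to $O(1)$. The term $-1$ in (11) cancels $\rho_0$, and (2) is proved.

We now turn to the statistics. Let $\rho_W\sim Vk^2/\pi^2$ be the Weyl density, where $V$ is the cavity volume, and subtract in addition

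$$\rho_{bbo}=\frac k{48\pi^2}\sum_{n\neq0}\tilde\sigma_n\frac{\sin k\ell}\ell .$$

The real numbers $\tilde\sigma_n$ are arbitrary, apart from being uniformly bounded, and may be refitted in each frequency range. The extraction of [4] takes $\tilde\sigma_n=\sigma_n$ for the shorter families and zero otherwise. Put $\kappa=L/\rho_W(K)$. Let $\Sigma^2(L)$ be the mean square over $K\le k\le K+\sqrt K$ of

$$\Delta(k)=\int_k^{k+\kappa}(\rho-\rho_W-\rho_{bbo})\,dk' .$$

Saturation is expected at $L_{max}\propto K^2$ [4,18]. We consider $1\le L=o(K^2)$, so that $\kappa\to0$.

Test $\Delta$ against $e^{-ik\ell}$ times a smooth window on the averaging interval. Choose $\hat\varphi=1$ near $\ell$, so that smoothing with $\varphi$ changes the result negligibly. By (2), the Fourier coefficient of $\Delta$ at $\ell$ has modulus

$$(1+o(1))\,\frac{\kappa K}{96\pi^2\ell}\,\Big|\sum_{|n|=\ell}(\sigma_n-\tilde\sigma_n-P_nd_n)\Big|+O(\kappa K^\varepsilon).$$

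No real choice of $\tilde\sigma_n$ can cancel the imaginary part

$$\mathrm{Im}\,d_n=Z_{1/2}(r)\sqrt{\frac{\ell}{16\pi K}}+O(K^{-2/3}).$$

Apply Bessel's inequality to the frequencies $\pm\ell$, and let the window approach the characteristic function of the interval. For every fixed $T$ we obtain

$$\Sigma^2(L)\ge(1-o(1))\,\frac{2K\kappa^2}{384^2\pi^5}\sum_{\ell\le T}\frac1\ell\Big(\sum_{|n|=\ell}P_nZ_{1/2}(r)\Big)^2.\tag{12}$$

The sum diverges as $T\to\infty$. Indeed, the axial families $n=(r,0,0)$ have $P_n=2\pi R$, and $Z_{1/2}(r)\ge1$ for $r\ge2$. In terms of the number of levels $\mathcal N\propto K^3$, we conclude that

$$\frac{\mathcal N\,\Sigma^2(L)}{L^2}\to\infty .\tag{13}$$

The GOE value is $\Sigma^2\simeq(2/\pi^2)\ln L$. It is therefore exceeded by a diverging factor throughout the range

$$(\mathcal N\ln\mathcal N)^{1/2}\le L\ll L_{max}\propto\mathcal N^{2/3}.$$

The same argument applies to $\Delta_3$, which is at least the mean square projection of the residual staircase on the second Legendre polynomial of the interval. This replaces $\kappa$ by a constant times $\ell\kappa^2$ in each Fourier coefficient, and gives $K^7\Delta_3(L)/L^4\to\infty$.

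These conclusions are compatible with the measurement [4], which reached $k\approx142$ in our units. For $R=1/4$ and $n=(2,0,0)$, the first term of (3) then changes the area by about $5\%$. The variance that this term carries in the level count is below $10^{-3}$. The second term changes the area by only $0.3\%$, compared with $4.5\%$ for the Dirichlet constant $\mu_{TE}$ alone, because the two polarizations nearly cancel. Our estimates hold in any fixed range of orbit lengths, and they make no claim about correlations on the scale of one level spacing.

In summary, Eq. (2) gives the length spectrum of the electromagnetic 3D Sinai billiard down to the size of an isolated orbit, up to a factor $k^\varepsilon$. Of the two proposed causes of the mismatch in [4], the lower-dimensional families cancel through polarization, while the tangential orbits produce the three terms (3). Subtracting these as well removes all power-law growth from every fixed band of lengths. Subtracting only the geometrical 3D bbos leaves fluctuations that exceed the GOE far below the saturation scale once the frequency is high enough.

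---

[1] O. Bohigas, M.-J. Giannoni and C. Schmit, Phys. Rev. Lett. **52**, 1 (1984).

[2] H.-D. Gräf *et al.*, Phys. Rev. Lett. **69**, 1296 (1992); M. Sieber, U. Smilansky, S. C. Creagh and R. G. Littlejohn, J. Phys. A **26**, 6217 (1993).

[3] H. Primack and U. Smilansky, Phys. Rev. Lett. **74**, 4831 (1995); Phys. Rep. **327**, 1 (2000).

[4] H. Alt, C. Dembowski, H.-D. Gräf, R. Hofferbert, H. Rehfeld, A. Richter, R. Schuhmann and T. Weiland, Phys. Rev. Lett. **79**, 1026 (1997), chao-dyn/9706025.

[5] H. Alt *et al.*, Phys. Rev. E **54**, 2303 (1996).

[6] H. Primack, H. Schanz, U. Smilansky and I. Ussishkin, J. Phys. A **30**, 6693 (1997), chao-dyn/9611009.

[7] E. Bogomolny, N. Pavloff and C. Schmit, Phys. Rev. E **61**, 3689 (2000), chao-dyn/9910037.

[8] R. Balian and B. Duplantier, Ann. Phys. **104**, 300 (1977); O. Frank and B. Eckhardt, Phys. Rev. E **53**, 4166 (1996).

[9] C. Dembowski *et al.*, Phys. Rev. Lett. **89**, 064101 (2002).

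[10] S. I. Rubinow and T. T. Wu, J. Appl. Phys. **27**, 1032 (1956); T. T. Wu, Phys. Rev. **104**, 1201 (1956).

[11] M. V. Berry, Ann. Phys. **131**, 163 (1981).

[12] I. C. Gohberg and E. I. Sigal, Math. USSR Sb. **13**, 603 (1971).

[13] P. Lloyd, Proc. Phys. Soc. **90**, 207 (1967). For electromagnetic boundary determinants, see A. Strohmaier and A. Waters, arXiv:2111.15331.

[14] F. W. J. Olver, Phil. Trans. R. Soc. A **247**, 328 (1954).

[15] M. Zworski, *Semiclassical Analysis* (American Mathematical Society, Providence, 2012).

[16] Ya. G. Sinai, Russ. Math. Surv. **25**, 137 (1970).

[17] M. Kac, Duke Math. J. **21**, 501 (1954); F. Spitzer, Trans. Amer. Math. Soc. **82**, 323 (1956).

[18] M. V. Berry, Proc. R. Soc. Lond. A **400**, 229 (1985).
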